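# Small balls of perturbed Gaussian vectors: the general critical case and a sharp comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazarov and Petrova found how finite-dimensional transformations of a Gaussian function change its exact $L_2$-small ball asymptotics. In the critical case they require the perturbing functionals to be continuous on $L_2$, which excludes bridges and many statistical examples. We remove this requirement. A single formula covers all Gaussian vectors, all measurable linear functionals and all parameter values, with a uniform error bound. It extends to Hilbert–Schmidt perturbations, and this class is optimal. We deduce a universal law for bridges of self-similar processes and exact asymptotics for all Durbin processes.

## 1. Setting and known results

Let $X=\sum_k\sqrt{\lambda_k}\,\xi_ke_k$ be a centered Gaussian vector in a real separable Hilbert space $\mathfrak H$. Here the $\xi_k$ are independent $N(0,1)$ variables, and $(\lambda_k,e_k)$ are the eigenpairs of the covariance operator $G$. We assume that $G$ has infinite rank. Restricting to the closure of its range, we may assume that $G$ is injective. Put $F(r)=\mathbb P\{\|X\|^2\le r\}$.

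A measurable linear functional of $X$ has the form $\ell=\sum_k\langle h,e_k\rangle\xi_k$ with $h\in\mathfrak H$. It satisfies $\psi:=\mathbb E\,\ell X=G^{1/2}h$. It is *continuous* if $\ell=\langle\varphi,X\rangle$ for some $\varphi\in\mathfrak H$, that is, if $h=G^{1/2}\varphi$.

Take linearly independent $h_1,\dots,h_m$ with Gram matrix $Q$, and a real $m\times m$ matrix $A$. Define

$$X_A=X-\sum_{i,j}A_{ij}\psi_i\ell_j,\qquad F_A(r)=\mathbb P\{\|X_A\|^2\le r\}.$$

For $m=1$, $A=\alpha$, $Q=q$, this is Nazarov's transformation [1]. The following results are known as $r\to0$.

* **Rank one** (Nazarov [1]). If $\alpha q\ne1$, then $F_\alpha\sim F/|1-\alpha q|$. If $\alpha q=1$ and $\ell$ is continuous, then
$$F_\alpha(r)\sim\frac{\sqrt{2q/\pi}}{\|\varphi\|}\int_0^r\frac{F'(x)\,dx}{\sqrt{r-x}}.\tag{1}$$
The integral is evaluated when the covariance is the Green function of an ordinary differential operator.

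* **Fixed finite rank** (Petrova [2]). If $I-QA$ is invertible, then $F_A\sim F/|\det(I-QA)|$. In the critical case $A=Q^{-1}$, an $m$-fold version of (1) holds provided all $\ell_j$ are continuous. Under the same condition, partially critical cases reduce to these two.

* **Critical case with discontinuous functionals.** The survey [3] points out that the general theorem does not apply here. Individual examples have been treated by finding the perturbed eigenvalues. They include Durbin processes for the normal family [4], for the Laplace, logistic, Gumbel and gamma families [5], and for the $p$-Gaussian family [6]. Spectral asymptotics for the fractional Brownian bridge are in [7].

* **Comparison principle** (Li [8]; Gao, Hannig, Lee and Torcaso [9]). Suppose a second vector has eigenvalues $\tilde\lambda_k$, and $\prod\lambda_k/\tilde\lambda_k$ converges. Then the ratio of its small ball probability to $F$ tends to the square root of this product.

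## 2. New results

For $0<r<\operatorname{tr}G$, define $s=s(r)>0$, $a_k$ and $N$ by

$$r=\sum_k\frac{\lambda_k}{1+s\lambda_k},\qquad a_k=\frac{s\lambda_k}{1+s\lambda_k},\qquad N=\sum_ka_k^2.\tag{2}$$

These quantities depend only on the unperturbed vector. Both $s$ and $N$ tend to infinity as $r\to0$. Define the positive definite matrix

$$M(s)=\big(\langle h_i,(I+sG)^{-1}h_j\rangle\big)_{i,j=1}^m.$$

Replacing the column $\ell$ by $Q^{-1/2}\ell$ and $A$ by $Q^{1/2}AQ^{1/2}$ does not change $X_A$. So we may normalize $Q=I$.

**Theorem 1.** Let $Q=I$, and put
$$\Sigma=(I-A)(I-A)^T,\qquad D(s)=\det\big(\Sigma+(I-\Sigma)M(s)\big).$$

**(a)** There are absolute constants $C,N_0$ such that, whenever $N\ge\max(N_0,4m)$,

$$\left|\frac{F_A(r)}{F(r)}\sqrt{D(s)}-1\right|\le \frac{Cm^2}{N}.\tag{3}$$

Thus $F_A\sim F/\sqrt{D(s)}$ even if $A$, the functionals and $m$ vary with $r$, as long as $m=o(\sqrt N)$. This conclusion can fail when $m\sim c\sqrt N$, for any $c>0$.

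**(b)** Fix $A$ and the functionals. Let $E=\ker\Sigma$, let $M_E$ be the compression of $M$ to $E$, and let $\Pi$ be the product of the nonzero singular values of $I-A$. Empty products and determinants equal 1. Then

$$F_A(r)\sim\frac{F(r)}{\Pi\sqrt{\det M_E(s)}}.$$

Here $s$ may be replaced by any asymptotically equivalent function, and $2F'(r)/F(r)$ is one such function.

**(c)** Let $n=\dim E$. Suppose that the functionals $v^T\ell$, for $v$ in an orthonormal basis of $E$, are continuous. Let $\Phi$ be the Gram matrix of the corresponding vectors $\varphi$. Then

$$F_A\sim\frac{(2F'/F)^{n/2}\,F}{\Pi\sqrt{\det\Phi}}.$$

If one of these functionals is discontinuous, then $F_A=o\big((F'/F)^{n/2}F\big)$.

Two special cases are worth writing without the normalization $Q=I$. In the critical case $A=Q^{-1}$,

$$F_A(r)=F(r)\sqrt{\frac{\det Q}{\det M(s)}}\;\big(1+O(m^2/N)\big).\tag{4}$$

In the setting of [1], uniformly in $\alpha$ and in the functional,

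$$F_\alpha(r)=\frac{F(r)\,\big(1+O(1/N)\big)}{\sqrt{(1-\alpha q)^2+\alpha(2-\alpha q)M(s)}}.$$

This covers both regimes of [1], the transition between them, and the case excluded there. By (c), the right side of (1) can always be replaced by $\sqrt{2qFF'}/\|\varphi\|$.

For perturbations of infinite rank, let $Y$ be a centered Gaussian vector with covariance $\tilde G$. Put

$$\tilde F(r)=\mathbb P\{\|Y\|^2\le r\},\qquad D(s)=\frac{\det(I+s\tilde G)}{\det(I+sG)}.\tag{5}$$

We show in §4 that this agrees with the earlier $D$ when $Y=X_A$.

**Theorem 2.** **(a)** Let $\tilde G=G^{1/2}(I+K)G^{1/2}+Z$, where $K$ and $Z$ are self-adjoint, $K$ is Hilbert–Schmidt and $Z$ has finite rank. Then

$$\tilde F(r)\sim F(r)\big/\sqrt{D(s(r))},\qquad r\to0.\tag{6}$$

**(b)** Let $K\ge-I$ be compact and self-adjoint but not Hilbert–Schmidt. Then (6), with $Z=0$, fails for some injective covariance operator $G$.

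By the Feldman–Hájek theorem, (a) covers every centered Gaussian law equivalent to that of $X$. It also covers $\tilde\lambda_k=(1+\kappa_k)\lambda_k$ with $\sum\kappa_k^2<\infty$, whether or not the product in the comparison principle converges.

In the next two theorems the norm is that of $L_2(0,1)$.

**Theorem 3 (self-similar bridges).** Let $X$ be a centered Gaussian process on $[0,1]$ whose covariance is continuous and of infinite rank. Suppose that $G(ct,cu)=c^{2H}G(t,u)$ for $0<c\le1$. Put $q=G(1,1)$ and $X^\circ(t)=X(t)-G(t,1)X(1)/q$. Then

$$\mathbb P\{\|X^\circ\|\le\varepsilon\}\sim\sqrt{\frac q{2H+1}}\;\varepsilon^{-1}\,\mathbb P\{\|X\|\le\varepsilon\},\qquad\varepsilon\to0.$$

No spectral information is needed. The theorem applies, for example, to fractional Brownian motion and its iterated integrals.

Now let $g=(g_1,\dots,g_m)^T$ have linearly independent mean-zero components in $L_2(0,1)$. Put $Q=\int_0^1gg^T$ and $\psi(t)=\int_0^tg$. The *Durbin process* $B_g$ is the centered Gaussian process with covariance

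$$\min(t,u)-tu-\psi(t)^TQ^{-1}\psi(u).$$

It is the limit of the empirical process with efficiently estimated parameters [10]. In that setting $g$ is the score function in the quantile scale and $Q$ is the Fisher information.

**Theorem 4 (Durbin processes).** **(a)** Put

$$\hat g_k=\sqrt2\int_0^1g(t)\cos\pi kt\,dt,\qquad \mathcal E_\omega=\sum_{k\ge1}\frac{\pi^2k^2}{\pi^2k^2+\omega^2}\,\hat g_k\hat g_k^T,\qquad\omega=\frac1{2\varepsilon^2}.$$

Then, as $\varepsilon\to0$, uniformly in $g$ for fixed $m$,

$$\mathbb P\{\|B_g\|\le\varepsilon\}=\sqrt{\frac{8\det Q}{\pi\det\mathcal E_\omega}}\;e^{-1/(8\varepsilon^2)}\big(1+O(\varepsilon^2)\big).$$

**(b)** Suppose also that $g\in C^1(0,1)$ and that there are finite limits

$$p_j=\lim_{t\to0}\frac{g_j'(t)}{w_j(t)},\qquad p_j^*=\lim_{t\to0}\frac{g_j'(1-t)}{w_j(t)},$$

where $w_j>0$ is regularly varying at $0$ with index $-\beta_j$ and $\frac12<\beta_j<\frac32$. Define

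$$\sigma(\beta)=\frac{\pi}{2\Gamma(\beta)\sin\frac{\pi\beta}2},\qquad c(\beta,\gamma)=\frac{\sigma(\beta)\sigma(\gamma)}{\cos\frac{\pi(\beta+\gamma-2)}2},\qquad \mathcal C_{ij}=(p_ip_j+p_i^*p_j^*)\,c(\beta_i,\beta_j).$$

If $\det\mathcal C\ne0$, then

$$\mathbb P\{\|B_g\|\le\varepsilon\}\sim\sqrt{\frac{8\det Q}{\pi\det\mathcal C}}\;e^{-1/(8\varepsilon^2)}\prod_{j=1}^m\frac1{(2\varepsilon^2)^{3/2}\,w_j(2\varepsilon^2)}.$$

**Method.** Saddle points and exponential tilting are classical in this subject; see Sytaya [11] and Lifshits [12], who builds on work of Davis and Resnick. The finite-rank determinant identity is also classical and is used in [1, 2]. Our step is to tilt both vectors at the saddle point of the *unperturbed* one and to bound the mismatch uniformly. Asymptotics of the perturbed eigenvalues are then unnecessary.

## 3. A uniform comparison estimate

In this section all implied constants are absolute.

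**Lemma 5.** Let $b_k\in[0,1]$ be summable, with $V=\sum b_k^2\ge16$. Let $p$ be the continuous density of $\sum b_k\xi_k^2$. Then for every real $y$,

$$\sqrt{4\pi V}\;p\Big(\sum b_k+y\Big)=e^{-y^2/(4V)}+O\Big(\frac{1+|y|}V\Big).$$

*Proof.* The characteristic function of $\sum b_k(\xi_k^2-1)$ is $\rho e^{i\theta}$, where

$$\rho(t)=\prod(1+4b_k^2t^2)^{-1/4},\qquad\theta(t)=\tfrac12\sum\big(\arctan(2b_kt)-2b_kt\big).$$

For $x\ge0$ we have $|\arctan x-x|\le x^3/3$ and $0\le x-\ln(1+x)\le x^2/2$. Hence

$$|\theta|\le\tfrac43V|t|^3,\qquad 0\le\rho-e^{-Vt^2}\le\rho\,(\ln\rho+Vt^2)\le2Vt^4\rho.$$

Concavity of the logarithm gives $\rho\le(1+4t^2)^{-V/4}$. Since $V\ge16$, this is at most $(1+Vt^2/4)^{-4}$. Therefore

$$\int t^4\rho\,dt=O(V^{-5/2}),\qquad\int t^6\rho\,dt=O(V^{-7/2}).$$

By Fourier inversion, $p(\sum b_k+y)=\frac1{2\pi}\int\rho\cos(\theta-ty)\,dt$. Moreover,

$$|\cos(\theta-ty)-\cos ty|\le\theta^2/2+|\theta ty|.$$

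So replacing the integrand by $e^{-Vt^2}\cos ty$ causes an error of at most

$$C\int\big(Vt^4+V^2t^6+V|y|t^4\big)\rho\,dt=O\big((1+|y|)V^{-3/2}\big).$$

Finally, $\frac1{2\pi}\int e^{-Vt^2}\cos ty\,dt=(4\pi V)^{-1/2}e^{-y^2/(4V)}$. ∎

Let $Y$ be any centered Gaussian vector, with eigenvalues $\tilde\lambda_k\ge0$. With $s$ still given by (2), put

$$\tilde a_k=\frac{s\tilde\lambda_k}{1+s\tilde\lambda_k},\qquad\delta=\sum(\tilde a_k-a_k),\qquad d=\sum|\tilde a_k-a_k|.$$

The next result holds for any numbering of the eigenvalues. Elsewhere we use nonincreasing order unless stated otherwise.

**Proposition 6.** There is an absolute constant $N_0$ such that, for $N\ge N_0$ and $d\le N/4$, with $D$ as in (5),

$$\frac{\tilde F(r)}{F(r)}\sqrt{D(s)}=e^{-\delta^2/(4N)}+O\Big(\frac{1+d}N\Big).\tag{7}$$

In addition, $2F'(r)/F(r)=s\,(1+O(1/N))$.

*Proof.* We have $\mathbb Ee^{-s\|Y\|^2/2}=\det(I+s\tilde G)^{-1/2}$. Under the probability measure with density proportional to $e^{-s\|Y\|^2/2}$, the variable $s\|Y\|^2$ has the law of $\tilde T=\sum\tilde a_k\xi_k^2$. Consequently

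$$\tilde F(r)=\frac{\mathbb E\big[e^{\tilde T/2};\ \tilde T\le sr\big]}{\sqrt{\det(I+s\tilde G)}}=\frac{2e^{sr/2}\,\tilde p(sr)}{\sqrt{\det(I+s\tilde G)}}.\tag{8}$$

Here $\tilde p$ is the density of $\tilde T$ plus an independent $\chi_2^2$ variable. The second equality holds because $\chi^2_2$ has density $\frac12e^{-x/2}$ on $x>0$.

Apply Lemma 5 to the weights $1,1,\tilde a_1,\tilde a_2,\dots$. Since $sr=\sum a_k$, we must take $y=-\delta-2$. Also $|V-N|\le2+2d$, so $N/2\le V\le2N$.

Replacing $(\delta+2)^2$ by $\delta^2$ in the exponential costs $O((1+d)/N)$. So does replacing $V$ by $N$, because $|e^{-x/V}-e^{-x/N}|\le|\ln(V/N)|$ for $x\ge0$. Thus

$$\sqrt{4\pi N}\,\tilde p(sr)=e^{-\delta^2/(4N)}+O\big((1+d)/N\big).$$

For $Y=X$ the right side is $1+O(1/N)$. Dividing the two instances of (8) proves (7).

The first equality in (8) also gives $F'(r)=se^{sr/2}\det(I+sG)^{-1/2}p_0(sr)$, where $p_0$ is the density of $\sum a_k\xi_k^2$. By Lemma 5, $\sqrt{4\pi N}\,p_0(sr)=1+O(1/N)$. This proves the last assertion. ∎

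**Lemma 7.** If $\tilde G-G$ has rank at most $m$, then $d\le m$.

*Proof.* By the minimax principle, the numbers of eigenvalues of $G$ and $\tilde G$ above any positive level differ by at most $m$. Both sequences $a_k$ and $\tilde a_k$ are nonincreasing and lie in $[0,1]$. Hence

$$d=\int_0^1\big|\#\{k:\tilde a_k>t\}-\#\{k:a_k>t\}\big|\,dt\le m.\qquad∎$$

## 4. Proof of Theorem 1

Write $R=(I+sG)^{-1}$ and $S=I-R$. The eigenvalues of $S$ are the $a_k$. For $\tilde G=G^{1/2}(I+K)G^{1/2}$ we have

$$I+s\tilde G=R^{-1/2}\big(I+S^{1/2}KS^{1/2}\big)R^{-1/2}.\tag{9}$$

**(a)** Let $U:\mathbb R^m\to\mathfrak H$ be the isometry sending the standard basis to $h_1,\dots,h_m$. In the decomposition

$$X_A=(X-\psi^T\ell)+\psi^T(I-A)\ell$$

the two terms are independent. So the covariance of $X_A$ is $G^{1/2}(I+K)G^{1/2}$ with $K=U(\Sigma-I)U^*$.

We have $U^*SU=I-M$. By (9) and Sylvester's determinant identity, the determinant ratio in (5) equals

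$$\det\big(I+(\Sigma-I)(I-M)\big)=\det\big(\Sigma+(I-\Sigma)M\big).$$

Lemma 7 gives $|\delta|\le d\le m$, so (3) follows from (7).

For sharpness, take $\lambda_k=(\pi k)^{-2}$, so that $N\asymp\sqrt s$. Take $h_j=e_j$, $A=I$ and $m\sim c\sqrt N$. The transformation deletes the first $m$ terms of the expansion of $X$. Since $s\lambda_m\to\infty$, we get $\delta=-\sum_{k\le m}a_k\sim-m$. By (7), $F_A\sqrt D/F\to e^{-c^2/4}\ne1$.

**(b)** In the decomposition $E^\perp\oplus E$ we have $\Sigma=\operatorname{diag}(\Sigma_1,0)$, with $\det\Sigma_1=\Pi^2$, and $M_{22}=M_E$. Taking a Schur complement gives

$$D(s)=\det M_E\cdot\det\Big(\Sigma_1+(I-\Sigma_1)\big(M_{11}-M_{12}M_E^{-1}M_{21}\big)\Big).$$

The matrix $M_{11}-M_{12}M_E^{-1}M_{21}$ lies between $0$ and $M_{11}$. Since $G$ is injective, $M(s)\to0$ by dominated convergence. Hence $D(s)\sim\Pi^2\det M_E(s)$, and the formula follows from (a).

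The definition of $M$ gives

$$(s/s')\,M(s)\le M(s')\le M(s)\qquad\text{for } s'\ge s.\tag{10}$$

So $s$ may be replaced by an equivalent function. By Proposition 6, $2F'/F\sim s$.

**(c)** As $s\to\infty$,

$$s\langle h,Rh\rangle=\sum_k\frac{\langle h,e_k\rangle^2}{\lambda_k+1/s}\ \uparrow\ \sum_k\frac{\langle h,e_k\rangle^2}{\lambda_k}.$$

The limit is $\|\varphi\|^2$ if $h=G^{1/2}\varphi$, and is infinite otherwise. In the continuous case, polarization gives $sM_E\to\Phi$. In the other case, $sM_E$ is an increasing unbounded family of positive definite matrices, so its determinant tends to infinity. Now apply (b). ∎

## 5. Proof of Theorem 2

We use two standard facts about the Schatten norms $\|\cdot\|_p$ (see [13]). One is Hölder's inequality. The other is the Lidskii–Mirsky inequality: for positive trace class operators, the $\ell_1$ distance between the ordered eigenvalue sequences is at most the trace norm of the difference.

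**(a)** Fix $0<\eta\le\frac12$. Write $K=K'+K''$ with self-adjoint terms, where $\|K'\|_2\le\eta$ and $K''$ has finite rank. Put

$$G'=G^{1/2}(I+K')G^{1/2},\qquad S'=I-(I+sG')^{-1},\qquad L=S^{1/2}K'S^{1/2}.$$

Then $G'\ge0$ and $\|L\|\le\frac12$. By (9),

$$S'-S=R^{1/2}L(I+L)^{-1}R^{1/2}.$$

Therefore

$$\|S'-S\|_1\le2\|L\|_1\le2\|S^{1/2}\|_4^2\,\|K'\|_2\le2\eta\sqrt N.$$

The operator $\tilde G-G'$ has a finite rank $m_\eta$ that does not depend on $r$. Apply the Lidskii–Mirsky inequality to $S,S'$ and Lemma 7 to $G',\tilde G$. This gives

$$d\le2\eta\sqrt N+m_\eta.$$

Since $\eta$ is arbitrary and $N\to\infty$, we get $d=o(\sqrt N)$. Now (7) yields (6).

**(b)** Choose an orthonormal basis with $Ke_k=\kappa_ke_k$. Then $\kappa_k\to0$. There is an index set $J$ on which the $\kappa_k$ have one sign, $0<|\kappa_k|\le\frac12$, and $\sum_J\kappa_k^2=\infty$.

We define $Ge_k=\lambda_ke_k$ in stages, using finitely many indices at each stage. Put $s_0=1$. At stage $n$, let $\nu_n$ be $n$ plus the number of indices already used, and proceed as follows.

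1. Choose a finite set $J_n\subset J$ of unused indices with $|\kappa_k|\le\nu_n^{-2}$ and $1\le\sum_{J_n}\kappa_k^2\le2$.
2. Put $\lambda_k=\nu_n^2|\kappa_k|/s_n$ for $k\in J_n$. Put $\lambda_k=1/s_n$ for the least index still unused. Here $s_n\ge2s_{n-1}$ is chosen so large that these new eigenvalues have sum at most $2^{-n}/s_{n-1}$.

Every index is eventually used, so $G$ is injective and of trace class. Keep this numbering, so that $\tilde\lambda_k=(1+\kappa_k)\lambda_k$. Let $r_n\to0$ be defined by $s(r_n)=s_n$.

At $s=s_n$, the indices from later stages satisfy $\sum s_n\lambda_k\le1$. At most $\nu_n$ other indices lie outside $J_n$. So the complement of $J_n$ contributes $O(\nu_n)$ to each of $N$, $d$ and $\delta$.

On $J_n$ we have $a_k\asymp\nu_n^2|\kappa_k|$. The differences

$$\tilde a_k-a_k=\frac{\kappa_ks_n\lambda_k}{(1+s_n\lambda_k)(1+s_n\tilde\lambda_k)}$$

have one sign there, and their size is of order $\nu_n^2\kappa_k^2$. Hence $N\asymp\nu_n^4$ and $|\delta|\asymp d\asymp\nu_n^2$. By (7),

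$$\limsup_{n\to\infty}\tilde F(r_n)\sqrt{D(s_n)}\big/F(r_n)<1.\qquad∎$$

## 6. Proof of Theorem 3

By Mercer's theorem, $X(1)=\sum\sqrt{\lambda_k}\,e_k(1)\xi_k$. Thus $X^\circ$ is the critical transformation for $\ell=X(1)$, and

$$M(s)=\sum_k\frac{\lambda_ke_k(1)^2}{1+s\lambda_k}.$$

We use a trace identity observed for fractional Brownian motion in [7]. By self-similarity, for $n\ge1$ and $0<T\le1$,

$$\int_{[0,T]^n}G(t_1,t_2)\cdots G(t_n,t_1)\,dt=T^{n(2H+1)}\sum_k\lambda_k^n.$$

Differentiate from the left at $T=1$. Each of the $n$ faces $t_i=1$ contributes the $n$-th iterated kernel evaluated at $(1,1)$. Hence

$$\sum_k\lambda_k^ne_k(1)^2=(2H+1)\sum_k\lambda_k^n,\qquad n\ge1.$$

Consider the two finite measures that put masses $\lambda_ke_k(1)^2$ and $(2H+1)\lambda_k$, respectively, at the points $\lambda_k$. They have compact support and equal moments, so they coincide. Integrating $1/(1+s\lambda)$ against them and using (2), we obtain

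$$M(s(r))=(2H+1)\,r.$$

Now apply (4) with $r=\varepsilon^2$. ∎

*Two checks.* For Brownian motion the factor is $1/(\sqrt2\,\varepsilon)$. It turns the classical prefactor $4\varepsilon/\sqrt\pi$ into the Brownian bridge prefactor $\sqrt{8/\pi}$. For integrated Brownian motion, $H=\frac32$ and $q=\frac13$, so the factor is $1/(2\sqrt3\,\varepsilon)$. This agrees with Example 7 of [1], which is computed there from a separate boundary value problem.

## 7. Proof of Theorem 4

**(a)** The process $B_g$ has the law of a critical transformation of the Brownian bridge $B$, as noted in [2]. Here $\lambda_k=(\pi k)^{-2}$ and $e_k=\sqrt2\sin\pi kt$. Integration by parts gives

$$\langle h_j,e_k\rangle=\pi k\langle\psi_j,e_k\rangle=(\hat g_k)_j.$$

So the Gram matrix of the $h_j$ is $Q$, and $M(\omega^2)=\mathcal E_\omega$. Equation (2) reads

$$\varepsilon^2=\frac{\coth\sqrt s}{2\sqrt s}-\frac1{2s}.$$

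Thus $s=\omega^2(1+O(\varepsilon^2))$ and $N\asymp\varepsilon^{-2}$. The Anderson–Darling series [14] gives

$$\mathbb P\{\|B\|\le\varepsilon\}=\sqrt{8/\pi}\,e^{-1/(8\varepsilon^2)}\big(1+O(\varepsilon^2)\big).$$

Combining this with (4) and (10) proves (a).

**(b)** Let $W=\operatorname{diag}(w_j(1/\omega))$. By (a), it suffices to prove

$$\omega^3W^{-1}\mathcal E_\omega W^{-1}\to\mathcal C,\qquad\omega\to\infty.\tag{11}$$

*Step 1: rescaling.* Put $f_\omega(x)=W^{-1}g'(x/\omega)$ for $0<x<\omega$. For fixed $x$, the $j$-th components of $f_\omega(x)$ and $f_\omega(\omega-x)$ tend to $p_jx^{-\beta_j}$ and $p_j^*x^{-\beta_j}$.

Choose $\frac12<\beta_-<\min\beta_j$ and $\max\beta_j<\beta_+<\frac32$. Potter's bounds [15, Theorem 1.5.6] and the continuity of $g'$ give, for large $\omega$,

$$|f_\omega(x)|+|f_\omega(\omega-x)|\le C\chi(x),\qquad\chi(x)=x^{-\beta_-}+x^{-\beta_+},\quad0<x\le\omega/2.$$

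The Dirichlet Green function of $\omega^2-d^2/dt^2$ on $(0,1)$ is $\omega^{-1}k_\omega(\omega t,\omega u)$. Here $k_\omega$ is symmetric, and for $x\le y$,

$$k_\omega(x,y)=\frac{\sinh x\,\sinh(\omega-y)}{\sinh\omega}\le k_\infty(x,y):=e^{-y}\sinh x.$$

Extend $k_\infty$ symmetrically. Then $k_\omega\to k_\infty$ pointwise.

*Step 2: the limit of the Green form.* The integral $\iint k_\infty(x,y)\chi(x)\chi(y)\,dx\,dy$ is finite. Indeed, after integration over $x<y$, the integrand is $O(y^{2-2\beta_+})$ near $0$ and $O(y^{-2\beta_-})$ near infinity.

Split $(0,\omega)^2$ into four equal squares. The two off-diagonal squares contribute at most

$$\frac C{\sinh\omega}\Big(\int_0^{\omega/2}\chi(x)\sinh x\,dx\Big)^2=O\big(\chi(\omega/2)^2\big)\to0$$

to $\iint k_\omega|f_\omega(x)||f_\omega(y)|$. On the diagonal squares, use dominated convergence and the symmetry $k_\omega(\omega-x,\omega-y)=k_\omega(x,y)$. We obtain

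$$\iint k_\omega(x,y)f_{\omega,i}(x)f_{\omega,j}(y)\,dx\,dy\ \to\ (p_ip_j+p_i^*p_j^*)\iint k_\infty(x,y)\,x^{-\beta_i}y^{-\beta_j}\,dx\,dy,\tag{12}$$

and all these integrals converge absolutely.

*Step 3: the left side of (12).* We have $|g'(t)|\le C(t(1-t))^{-\beta_+}$. So integration by parts gives $\int g'e_k=-\pi k\,\hat g_k$, with no boundary terms.

Let $P_\tau(t,u)=\sum_k e^{-\pi^2k^2\tau}e_k(t)e_k(u)\ge0$ be the Dirichlet heat kernel. Since $|e_k(t)|\le Ckt(1-t)$, we may integrate termwise:

$$\iint P_\tau(t,u)\,g'(t)g'(u)^T\,dt\,du=\sum_k\pi^2k^2e^{-\pi^2k^2\tau}\hat g_k\hat g_k^T.$$

Multiply by $e^{-\omega^2\tau}$ and integrate over $\tau>0$. On the left, $P_\tau$ becomes the Green function; Fubini's theorem applies by positivity of $P_\tau$ and Step 2. The right side becomes $\mathcal E_\omega$. After rescaling, the left side of (12) is therefore the $(i,j)$ entry of $\omega^3W^{-1}\mathcal E_\omega W^{-1}$.

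*Step 4: the right side of (12).* We use the classical integrals

$$k_\infty(x,y)=\frac2\pi\int_0^\infty\frac{\sin zx\,\sin zy}{1+z^2}\,dz,\qquad\lim_{\eta\downarrow0}\int_0^\infty x^{-\beta}e^{-\eta x}\sin zx\,dx=\sigma(\beta)z^{\beta-1}.$$

Since $x^{-\beta}e^{-\eta x}$ decreases, the last integral is bounded in modulus by $\int_0^{\pi/z}x^{-\beta}\sin zx\,dx=C_\beta z^{\beta-1}$. Insert the factor $e^{-\eta(x+y)}$ in the double integral, apply Fubini's theorem, and let $\eta\downarrow0$. Dominated convergence gives

$$\iint k_\infty\,x^{-\beta}y^{-\gamma}\,dx\,dy=\frac2\pi\sigma(\beta)\sigma(\gamma)\int_0^\infty\frac{z^{\beta+\gamma-2}}{1+z^2}\,dz=c(\beta,\gamma).$$

This proves (11). ∎

### Example: testing for normality

Let $z(t)$ be the standard normal quantile function. The scores for the mean and the scale are $g_1=z$ and $g_2=z^2-1$, and $Q=\operatorname{diag}(1,2)$. By the asymptotics of Mills' ratio, Theorem 4(b) applies with

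$$w_1=\frac1{t\sqrt{2\ln(1/t)}},\quad(p_1,p_1^*)=(1,1);\qquad w_2=\frac2t,\quad(p_2,p_2^*)=(-1,1).$$

Since $c(1,1)=\pi^2/4$, we get $\mathcal C=\frac{\pi^2}2I$. For the three Kac–Kiefer–Wolfowitz processes this gives the following.

| Estimated parameters | Asymptotics of $e^{1/(8\varepsilon^2)}\,\mathbb P\{\lVert B_g\rVert\le\varepsilon\}$ |
|---|---|
| mean | $4\sqrt2\,\pi^{-3/2}\,\varepsilon^{-1}\sqrt{\ln(1/\varepsilon)}$ |
| variance | $2\pi^{-3/2}\,\varepsilon^{-1}$ |
| both | $4\pi^{-5/2}\,\varepsilon^{-2}\sqrt{\ln(1/\varepsilon)}$ |

These values are derived independently of [4]. To my knowledge, the constants in the two logarithmic cases were left undetermined there.

### Example: a power singularity

Consider the Weibull law with known shape $\kappa>2$ and estimated shift. With $y=-\ln(1-t)$, the score is $g=(\kappa y-\kappa+1)y^{-1/\kappa}$, and $Q=(\kappa-1)^2\Gamma(1-2/\kappa)$. Theorem 4(b) applies with $\beta=1+1/\kappa$, $w=t^{-\beta}$ and $(p,p^*)=(1-1/\kappa,\,0)$. Hence

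$$\mathbb P\{\|B_g\|\le\varepsilon\}\sim\kappa\sqrt{\frac{8\,\Gamma(1-2/\kappa)}{\pi\,c(\beta,\beta)}}\;(2\varepsilon^2)^{1/\kappa-1/2}\,e^{-1/(8\varepsilon^2)}.$$

So estimating a single parameter can produce any power of $\varepsilon$ with exponent in $(-1,0)$.
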